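\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\medskip\noindent(\textit{Proof of #1}.)\ }{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Zero divisors of multiple zeta-functions]
{Irreducibility of the zero divisors of multiple zeta-functions of Euler-Zagier type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $r\geq2$, the zeros of the Euler-Zagier $r$-ple zeta-function form a
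single irreducible hypersurface of multiplicity one in $\C^r$, and that the same is true of the
points where it takes any other finite value. The case $r=2$ answers a question of Matsumoto and
Sh\=oji. The proof combines uniform estimates, which prevent zeros from escaping to infinity, with
the local expansions at integer points and with Bohr's method of vertical shifts.
\end{abstract}

\maketitle

\section{Introduction and the statement of results}\label{sec-1}

For $\mathbf{s}=(s_1,\ldots,s_r)\in\C^r$ put
\begin{align}\label{aj}
a_j=s_j+\cdots+s_r-(r-j+1)\qquad(1\leq j\leq r).
\end{align}
When all the $a_j$ have positive real part, the Euler-Zagier $r$-ple zeta-function is the sum of
the absolutely convergent series
\begin{align*}
\zeta_r(\mathbf{s})=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}.
\end{align*}
It extends to a meromorphic function on $\C^r$ with at most simple poles, along the hyperplanes
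$a_j\in\Z_{\leq0}$ (Akiyama, Egami and Tanigawa \cite{AET01}, Zhao \cite{Zha00}).

Let $c\in\C$, and write $\zeta_r-c$ as a quotient of two entire functions whose zero sets have no
common component. The divisor of the numerator is the \emph{zero divisor} of $\zeta_r-c$. It is a
locally finite sum of irreducible analytic hypersurfaces, its \emph{components}, with positive
multiplicities. Its support is the closure of the set where $\zeta_r$ is holomorphic and equal
to $c$.

Near an integer point this divisor can be read from the Laurent series expansions of Matsumoto,
Onozuka and Wakabayashi \cite{MOW16}, which were developed further by Saha \cite{Sah22}. For
instance, near the origin we have
\begin{align}\label{origin}
(s_1+s_2)\zeta_2(s_1,s_2)=\frac{4s_1+5s_2}{12}+O(|s_1|^2+|s_2|^2)
\end{align}
(\cite[Section 5]{MOW16}, or \eqref{AET} below), so a smooth branch of the zero divisor passes
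through this point. The purpose of the present paper is to determine how such local branches fit
together.

The problem of determining the zeros of $\zeta_r$ was posed by Zhao \cite[Problem 1]{Zha00}.
Nakamura and Pa\'nkowski \cite{NP12} found many zeros in the region $1/2<\Re s_j<1$, and
Andersson \cite{And18} deduced a lower bound for the area of the zero set there from his
universality theorem in several variables. Matsumoto and Sh\=oji computed zeros of
$\zeta_2(s,s)$ in \cite{MS14}, and followed the branches through them numerically in
\cite{MS16}. They saw these branches join one another, and asked whether all those zeros lie on
``the same (unique?) zero-set'' \cite[Section 2]{MS16}. They did not state this as a conjecture,
because they also found branches of a different appearance, on which $\Re s_1\to+\infty$ and
$s_2$ approaches a solution of $\zeta(s_2)=1$. (The existence of such branches was proved by
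Yasuda; see \cite[Proposition 1]{MS16}.) In the recent paper \cite{MOW26}, Matsumoto, Onozuka and
Wakabayashi name the zero set of $\zeta_2$ in two variables as their ultimate aim, and prove
theorems on its intersection with the diagonal.

Our main result answers the question of Matsumoto and Sh\=oji, for any number of variables and
any value.

\begin{theorem}\label{Main}
Let $r\geq2$ and $c\in\C$. The zero divisor of $\zeta_r-c$ has exactly one component $\X_r(c)$,
and its multiplicity is one.
\end{theorem}

We add three comments on this statement.

(i) In concrete terms, the points where $\zeta_r=c$ and the gradient of $\zeta_r$ does not vanish
form a connected manifold, which is dense in the set of all solutions of $\zeta_r=c$.

(ii) Closely related series behave quite differently. By the harmonic product formula
\begin{align}\label{harmonic}
\zeta_2(s_1,s_2)+\zeta_2(s_2,s_1)+\zeta(s_1+s_2)=\zeta(s_1)\zeta(s_2),
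\end{align}
the zero divisor of the left-hand side has infinitely many components.

(iii) A similar question was raised by Lagarias and Rains \cite{LR03} for a different
zeta-function of two variables. An analogue in spectral theory is the theorem of Eremenko and
Gabrielov \cite{EG09} on the eigenvalues of the quartic oscillator, whose method is unrelated to
ours.

\begin{corollary}\label{Cor1}
Let $r\geq2$ and $c\in\C$.

{\rm (i)} If the numerator of $\zeta_r-c$ is a product of two entire functions, then one of them
has no zero.

{\rm (ii)} The point $(s,1,\ldots,1)$ lies on $\X_r(c)$ if and only if $s$ is a non-trivial zero
of $\zeta(s)$ or a non-positive integer.

{\rm (iii)} The function $\zeta_r-c$ does not vanish identically on any algebraic hypersurface.
\end{corollary}

In particular the zero divisor cannot be split into a trivial and a non-trivial part. Moreover
the single expansion \eqref{origin} determines all of it.

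\begin{corollary}\label{Cor2}
Let $s_2=-\frac45s_1+\cdots$ be the power series on whose graph \eqref{origin} vanishes. The
closure of the graph of its complete analytic continuation is $\X_2(0)$. It contains $(s,s)$ for
every zero $s$ of $\zeta_2(s,s)$, and $(\rho,1)$ for every zero $\rho$ of the Riemann
zeta-function.
\end{corollary}

Sections \ref{sec-2} and \ref{sec-3} contain the tools. In Section \ref{sec-4} we show that, for
$r=2$, every component contains a branch of the kind found by Matsumoto, Sh\=oji and Yasuda. In
Section \ref{sec-5} we join these branches to one another at a very large height. In Section
\ref{sec-6} we pass to general $r$, by means of a form of the expansion at $(1,\ldots,1)$ which
is uniform in the first variable.

\section{Preliminaries}\label{sec-2}

Let $B_k$ be the Bernoulli numbers ($B_1=-1/2$), let $(s)_k=\Gamma(s+k)/\Gamma(s)$, and let
$\zeta(s,n)=\sum_{m\geq n}m^{-s}$ be the Hurwitz zeta-function. For integers $n,K\geq1$ and
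$\sigma=\Re s>1-K$, the Euler-Maclaurin formula reads
\begin{align}\label{EM}
\zeta(s,n+1)&=\sum_{k=0}^{K-1}\frac{B_k}{k!}(s)_{k-1}n^{1-s-k}+R_K(s,n),\\
R_K(s,n)&=\frac{B_K}{K!}(s)_{K-1}n^{1-s-K}-\frac{(s)_K}{K!}\int_n^\infty B_K(\{t\})t^{-s-K}dt.
\notag
\end{align}
We have $|B_K(\{t\})|\leq4K!(2\pi)^{-K}$. If $\sigma\geq1/2$ and $|\Im s|\leq1$, then
$|(s)_K|\ll(\sigma)_K$, and hence
\begin{align}\label{EMbound}
R_K(s,n)\ll\frac{\Gamma(\sigma+K-1)}{\Gamma(\sigma)}(2\pi)^{-K}n^{1-\sigma-K}
\end{align}
with an absolute implied constant. Summing \eqref{EM} over $n$ gives the formula of
\cite{AET01}:
\begin{align}\label{AET}
\zeta_2(s_1,s_2)=\sum_{k=0}^{K-1}\frac{B_k}{k!}(s_2)_{k-1}\zeta(s_1+s_2-1+k)
+\sum_{n=1}^\infty\frac{R_K(s_2,n)}{n^{s_1}}
\end{align}
for $\Re s_2>1-K$, $\Re(s_1+s_2)>2-K$. Denote by $\mathcal{L}_k$ ($k\geq0$) the line
$s_1+s_2=2-k$. By \eqref{AET}, the poles of $\zeta_2$ are the line $s_2=1$ and those
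$\mathcal{L}_k$ for which $B_k\neq0$.

We use freely the basic properties of analytic sets (see \cite{Chi89}), and the fact that a
hypersurface in a product of discs and planes is the divisor of a holomorphic function. The next
lemma, an immediate consequence of Rouch\'e's theorem, will usually be applied to such a defining
function of one component.

\begin{lemma}\label{Rouche}
Let $\Lambda$ be a connected space and $G\subset\C$ a bounded open set. Let $H(\lambda,z)$ be
continuous on $\Lambda\times\overline{G}$, holomorphic in $z\in G$, and without zeros on
$\Lambda\times\partial G$. Then the number of zeros of $H(\lambda,\cdot)$ in $G$, counted with
multiplicity, does not depend on $\lambda$.
\end{lemma}

A hypersurface in $\Omega\times\C$ is called \emph{vertical} if it is a union of lines
$\{\lambda\}\times\C$. The following fact goes back to Hartogs and to Julia \cite{Jul26}.

\begin{lemma}\label{Hartogs}
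Let $\Omega$ be a connected complex manifold and $Y\subset\Omega\times\C$ an irreducible
hypersurface which is not vertical. Then the projection of $Y$ is dense in $\Omega$.
\end{lemma}

\begin{pf}{Lemma \ref{Hartogs}}
Suppose that the complement $U$ of the closure of the projection is not empty. Take a coordinate
unit polydisc $\Delta$ containing a boundary point of $U$. After an automorphism of $\Delta$ we
may assume $\varepsilon\Delta\subset U$ for some $\varepsilon>0$. Let $H$ define $Y$ in
$\Delta\times\C$, and put $h(\lambda)=H(\lambda,0)$, so that $h(0)\neq0$. The function
\[
H^*(\lambda,t)=H(\lambda,h(\lambda)t)/h(\lambda)
\]
is holomorphic on $\Delta\times\C$ and equals $1$ for $t=0$. Hence $1/H^*$ is holomorphic on
$\varepsilon\Delta\times\C$ and, for each $\theta<1$, on some set
$\theta\Delta\times\{|t|<\eta_\theta\}$. The domain of convergence of its Taylor series at the
origin is logarithmically convex, so it contains $\Delta\times\C$. Therefore $H^*$ has no zero.
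This means that the non-empty hypersurface $Y\cap(\Delta\times\C)$ lies in $\{h=0\}\times\C$,
and so is vertical. By irreducibility $Y$ is vertical, a contradiction.
\end{pf}

Finally we introduce the function with which all errors will be compared. For $z=x+iy$ put
\[
M(z)=\begin{cases}(2\pi)^{x-1}|\Gamma(1-z)|e^{\pi|y|/2}&(x\leq1/2),\\ 1&(x>1/2).\end{cases}
\]
The ratio $|\Gamma(\lambda+iy)|/\Gamma(\lambda)=\prod_{n\geq0}(1+y^2/(\lambda+n)^2)^{-1/2}$
increases with $\lambda>0$. Writing $\kappa=1-x$, we obtain
\begin{align}\label{M1}
1\leq\frac{|\Gamma(\lambda+iy)|e^{\pi|y|/2}}{\Gamma(\lambda)}
\leq\frac{(2\pi)^\kappa}{\Gamma(\kappa)}M(z)\qquad(1/2\leq\lambda\leq\kappa).
\end{align}
Thus $M(z)\gg1$, and $M(z)\to\infty$ uniformly as $x\to-\infty$. Since $\Im(\Gamma'/\Gamma)$ is
bounded in the half-plane $\Re s\geq1/2$, we have $M(z+it)\ll M(z)$ for $-1\leq t\leq1$. For
$x\leq1/2$ the functional equation gives
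\begin{align}\label{M2}
\left|\frac{\zeta(z)}{\zeta(1-z)}\right|\leq2M(z),\qquad
\left|\frac{\zeta(z)}{\zeta(1-z)}\right|\gg M(z)\quad\text{if }\dist(z,2\Z)\geq\frac14.
\end{align}

\section{Two estimates in one variable}\label{sec-3}

We shall twice regard a multiple zeta-function as a perturbation of $\zeta(z)-b$ for a constant
$b$. This section gives a lower bound for $\zeta(z)-b$ on arbitrarily large contours, and an
upper bound of the same size for the perturbations. It is essential that $\delta$ below does not
depend on $T$.

\begin{lemma}\label{contour}
Let $b\in\C$, and let $x_0\geq2$ be sufficiently large. There exist $\delta\in(0,1/2)$ and
$x_1\in\frac12+\Z_{\geq1}$ such that the inequality
\begin{align}\label{lower}
|\zeta(z)-b|\geq\delta M(z)
\end{align}
holds

{\rm (i)} whenever $x\leq-x_1$ and $\dist(z,2\Z)\geq1/4$, and

{\rm (ii)} for each $T\geq1$, on the boundary of a bounded open subset $G_T$ of the strip
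$-x_1<x<x_0$ which contains all the points of this strip with $|y|\leq T$.
\end{lemma}

\begin{pf}{Lemma \ref{contour}}
Part (i) follows from \eqref{M2} if $x_1$ is large. On the line $x=x_0$ the function
$|\zeta(z)-b|$ has a positive lower bound, since $\zeta(z)=1+2^{-z}(1+o(1))$ as $x\to\infty$. It
is enough to find a path crossing the strip in $y>T$, and another in $y<-T$, on which
\eqref{lower} holds. Indeed, we can join them by vertical segments on the two sides of the strip,
and define $G_T$ as the set of points about which this closed curve has non-zero winding number.

By \eqref{M2} we can fix $C>\zeta(2)$ with the following property: if $x\geq1/2$, $|y|\geq1$ and
$|\zeta(z)|>C$, then \eqref{lower} holds with $\delta=1$ both at $z$ and at its mirror image
$1-\bar z$. Next fix $z_0$ near the pole, with $1<\Re z_0<3/2$ and $|\zeta(z_0)|>eC$, such that
$\zeta\neq b$ on the horizontal segment $I$ from $z_0$ to the line $x=x_0$. By almost periodicity
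there are real $\tau$ of either sign, with $|\tau|$ arbitrarily large, for which
\[
|\zeta(z_0+i\tau)|>eC,\qquad\min_{I+i\tau}|\zeta-b|\geq\tfrac12\min_I|\zeta-b|.
\]

Consider $g(z)=\zeta(z)\exp((z-z_0-i\tau)^2)$ on the rectangle $1/2\leq x\leq2$,
$|y-\tau|\leq|\tau|/2$, where $|g|\leq e|\zeta|$. We have $|g|<eC$ on the right side. For large
$|\tau|$ the same holds on the horizontal sides, because $\zeta$ has polynomial growth. By the
maximum principle, the connected component of $\{|g|>eC\}$ in the rectangle which contains
$z_0+i\tau$ reaches the left side. So there is a path in the rectangle from $z_0+i\tau$ to the
critical line on which $|\zeta|>C$.

The required path consists of $I+i\tau$, this path, its mirror image, and the horizontal segment
from $1-\bar z_0+i\tau$ to the line $x=-x_1$. On the last segment
$|\zeta(1-z)|\geq1/\zeta(\Re z_0)$ and $M(z)\gg|\tau|^{1/2}$, so \eqref{M2} gives \eqref{lower}
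there too, with $\delta$ independent of $\tau$.
\end{pf}

\begin{definition}
Let $1\leq\ell<2$ and $A\geq0$. A sequence $\psi(n)$ ($n\geq1$) is \emph{of type} $(\ell,A)$ if
there are numbers $\beta_\nu$ ($\nu\in\ell+\Z_{\geq0}$) such that
\begin{align}\label{type}
\Bigl|\psi(n)-\sum_{\nu<\mu}\beta_\nu n^{-\nu}\Bigr|\leq A\,\Gamma(\mu)(2\pi n)^{-\mu}
\qquad(n\geq1,\ \mu\in\ell+\Z_{\geq0}).
\end{align}
\end{definition}

Letting $n\to\infty$ we see that $|\beta_\nu|\leq A\Gamma(\nu)(2\pi)^{-\nu}$.

\begin{lemma}\label{series}
If $\psi$ is of type $(\ell,A)$, then $D(z)=\sum\psi(n)n^{-z}$ extends meromorphically to $\C$.
Its only singularities are simple poles at the points $1-\nu$ with $\beta_\nu\neq0$, with
residues $\beta_\nu$. At distance at least $1/4$ from these poles we have $D(z)\ll AM(z)$, with
an absolute implied constant.
\end{lemma}

\begin{pf}{Lemma \ref{series}}
We may assume $A=1$. Let $\psi_\mu(n)$ be the difference on the left of \eqref{type}. For every
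integer $N\geq1$, the identity
\begin{align}\label{split}
D(z)=\sum_{n<N}\psi(n)n^{-z}+\sum_{\nu<\mu}\beta_\nu\zeta(z+\nu,N)
+\sum_{n\geq N}\psi_\mu(n)n^{-z}
\end{align}
gives the continuation to $x>1-\mu$ and the assertion on the poles. Since $|\psi(n)|\leq1/n$,
the estimate is trivial for $x\geq1/4$.

Let $\kappa=1-x>3/4$. Choose $N=\lceil\kappa/100\rceil\asymp\kappa$ and
$\mu\in[\kappa+1/4,\kappa+5/4)$. Put $M_0=\Gamma(\kappa)(2\pi)^{-\kappa}$, so that
$M_0\leq M(z)$ by \eqref{M1}. The first sum in \eqref{split} is empty unless $\kappa>100$, and
then it is at most $(\kappa/100)^{\kappa}\ll M_0$ by Stirling's formula. The last sum is
$\ll\Gamma(\mu)(2\pi)^{-\mu}N^{\kappa-\mu}\ll M_0$. In the middle sum put $\lambda=\kappa-\nu$.
Then $\lambda>-1/4$, $\lambda+1\leq\kappa$ and $z+\nu=1-\lambda+iy$.

There are at most two terms with $\lambda\leq5/4$. For such a term we may assume
$|z+\nu-1|\geq1/4$. With $N'=\lceil N(2+|y|)\rceil$, formula \eqref{EM} for $K=2$ gives
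$\zeta(z+\nu,N'+1)\ll(N')^\lambda$. Estimating the terms $N\leq n\leq N'$ trivially, we get
\[
\zeta(z+\nu,N)\ll N^\lambda(2+|y|)^{\max(\lambda,0)}\log(2+|y|)
\ll\kappa^\lambda(2+|y|)^{\lambda+1/2}.
\]
Since $\beta_\nu\ll\kappa^{-\lambda}M_0$, the term is $\ll M_0(2+|y|)^{\lambda+1/2}$. This is
$\ll M(z)$ by \eqref{M1} with $\lambda+1$ in place of $\lambda$.

For $\lambda>5/4$ write $\zeta(z+\nu,N)=\zeta(z+\nu)-\sum_{n<N}n^{-z-\nu}$. By \eqref{M1} and
\eqref{M2},
\[
\beta_\nu\zeta(z+\nu)\ll\frac{\Gamma(\nu)\Gamma(\lambda)}{\Gamma(\kappa)}M(z)
\leq\frac{M(z)}{\max(\nu,\lambda)}\leq\frac{2M(z)}{\kappa},
\]
and there are at most $\kappa$ such terms. Stirling's formula gives
$\Gamma(\kappa-\lambda)\ll\Gamma(\kappa)(e/\kappa)^\lambda$, and so
\[
\beta_\nu\sum_{n<N}n^{-z-\nu}\ll\Gamma(\nu)(2\pi)^{-\nu}(\kappa/100)^\lambda
\ll M_0(2\pi e/100)^\lambda.
\]
As $2\pi e<100$, the sum of these terms is $\ll M_0$.
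\end{pf}

\section{The zeros of the double zeta-function when $\Re s_1$ is large}\label{sec-4}

In this section and the next, $r=2$, the value $c$ is fixed, and ``component'' means a component
of the zero divisor of $\zeta_2-c$. Our aim here is the following.

\begin{lemma}\label{ends}
Every component contains a sequence of points along which $\Re s_1\to+\infty$ and $s_2$ remains
bounded.
\end{lemma}

The proof requires two further lemmas. The first is used away from the lines $\mathcal{L}_k$, and
the second near integer points on these lines.

\begin{lemma}\label{E1}
Let $s_1=\sigma_1+it_1$, $\sigma_1\geq3$, $|t_1|\leq1$, $s_2\neq1$ and
$\dist(s_1+s_2,\Z_{\leq2})\geq1/4$. Then
\[
\frac{\zeta_2(s_1,s_2)-c}{\zeta(s_1)}=\zeta(s_2)-1-c+O_c\bigl(2^{-\sigma_1}M(s_2)\bigr).
\]
\end{lemma}

\begin{pf}{Lemma \ref{E1}}
Put $\psi(1)=0$ and $\psi(n)=n^{it_1}\zeta(s_1,n)$ for $n\geq2$. For $\Re s_2>1$ we have
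\[
\zeta_2(s_1,s_2)=\zeta(s_1)(\zeta(s_2)-1)-\sum_{n\geq1}\psi(n)n^{-s_2-it_1}.
\]
By Lemma \ref{series} it suffices to show that $\psi$ is of type $(\ell,O(2^{-\sigma_1}))$, where
$\ell\equiv\sigma_1\pmod1$, with $\beta_\nu=0$ for $\nu<\sigma_1-1$. Note that
$\Gamma(\mu)(2\pi)^{-\mu}\gg2^\mu$. If $\mu\leq\sigma_1-1$, then \eqref{type} follows from
\[
|\psi(n)|\leq n^{1-\sigma_1}\leq2^{\mu+1-\sigma_1}n^{-\mu}\qquad(n\geq2).
\]
If $\mu=\sigma_1-1+K$ with $K\geq1$, we apply \eqref{EM} to
$\zeta(s_1,n)=n^{-s_1}+\zeta(s_1,n+1)$. By \eqref{EMbound} the error is
\[
\ll\frac{(2\pi)^{\sigma_1}}{\Gamma(\sigma_1)}\Gamma(\mu)(2\pi n)^{-\mu}
\ll2^{-\sigma_1}\Gamma(\mu)(2\pi n)^{-\mu}.
\]
For $n=1$ there is an additional error $O(1)$, which is admissible because $\mu\geq\sigma_1$.
\end{pf}

Fix $k\geq0$. Around the integer point $(2-k+2j,-2j)\in\mathcal{L}_k$ we use the coordinates
\[
\xi=s_1+s_2-2+k,\qquad\eta=s_2+2j,\qquad p=\xi-\eta,\qquad q=(\xi+\eta)/2.
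\]
Thus $s_1=2-k+2j+p$. Let $\mathcal{B}_j$ be the bidisc $|p|<2/3$, $|q|<1/2$.

\begin{lemma}\label{local}
For all sufficiently large integers $j$, the following holds.

{\rm (i)} If $B_k=0$, then all zeros of $\zeta_2-c$ in $\mathcal{B}_j$ satisfy $|\eta|<1/4$, and
one of them lies on $\mathcal{L}_k$.

{\rm (ii)} If $B_k\neq0$, then exactly one component meets $\mathcal{B}_j$, and it contains a
point with $p=i/2$ and $|\eta|<1/4$.
\end{lemma}

\begin{pf}{Lemma \ref{local}}
Constants may depend on $k$ and $c$. By \eqref{harmonic},
\[
\zeta_2(s_1,s_2)-c=\zeta(s_1)\zeta(s_2)-Q,\qquad Q=\zeta_2(s_2,s_1)+\zeta(s_1+s_2)+c.
\]
On the closure of $\mathcal{B}_j$ we have $|\xi|,|\eta|\leq5/6$. By the functional equation,
$|\zeta(s_1)\zeta(s_2)/\eta|=m_jj^{O(1)}$ there, where $m_j=(2j)!(2\pi)^{-2j}$. Apply \eqref{AET}
to $\zeta_2(s_2,s_1)$ with $K=k+2$. If $B_k=0$, we find that $Q$ is holomorphic there and bounded
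by a fixed power of $j$. Then $\zeta_2-c$ is a non-vanishing function times $\eta+o(1)$, and (i)
follows from Rouch\'e's theorem.

If $B_k\neq0$, the same formula shows that $\xi Q$ is holomorphic and bounded by a fixed power of
$j$, and that its value on $\xi=0$ is $\pm B_k(s_1)_{k-1}/k!$. Hence the zero divisor is defined
in $\mathcal{B}_j$ by the function
\[
H(p,q)=\frac{\xi\eta(\zeta_2(s_1,s_2)-c)}{\zeta(s_1)\zeta(s_2)}=q^2-\frac{p^2}{4}+O(\varepsilon),
\]
where $\varepsilon=j^C/m_j$ and $|H(0,0)|\geq j^{-C}/m_j$ for a constant $C$. For each $p$ it has
two zeros in $|q|<1/2$ and none on $|q|=1/2$. When $|p|=1/2$, these zeros are
$p/2+O(\varepsilon)$ and $-p/2+O(\varepsilon)$. The first of them has $\eta=O(\varepsilon)$.

Suppose that two different components meet $\mathcal{B}_j$. By Lemma \ref{Rouche} each has
exactly one point above every $p$, so they are graphs of holomorphic functions $q_1(p)$, $q_2(p)$.
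On $|p|=1/2$ each of these equals $\pm p/2+O(\varepsilon)$, with a constant sign by continuity.
The maximum principle gives $q_1(0),q_2(0)\ll\varepsilon$. The holomorphic function
$H(0,q)/((q-q_1(0))(q-q_2(0)))$ is $O(1)$ on $|q|=1/2$, hence also at $q=0$. Therefore
$H(0,0)\ll\varepsilon^2$, that is, $m_j\ll j^{3C}$. This is false for large $j$.
\end{pf}

\begin{pf}{Lemma \ref{ends}}
As $\Re s_2\to\infty$ we have $2^{s_2}\zeta_2(s_1,s_2)\to1$, for each $s_1$, and uniformly for
$\Re s_1\geq3$. Hence no component is a line $s_1=\text{const}$, and we can choose $x_0$ so large
that $\zeta_2\neq c$ for $\Re s_1\geq3$, $\Re s_2\geq x_0$. Apply Lemma \ref{contour} with
$b=1+c$, and put
\[
\Lambda=\{s_1\;|\;\Re s_1\geq\sigma^*,\ 1/2\leq\Im s_1\leq1\},
\]
where $\sigma^*\geq x_1+3$ is so large that the error in Lemma \ref{E1} is less than
$\delta M(s_2)$. For $s_1\in\Lambda$ consider the following open sets in the $s_2$-plane:

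(a) the sets $G_T$ ($T\geq1$);

(b) the discs $|s_2+2j|<1/4$ ($2j>x_1$);

(c) the discs $|s_1+s_2-2+k|<1/4$ ($k\geq0$).

\noindent
On the boundary of each of them, and at all points of $\Re s_2<x_0$ outside their union, both
\eqref{lower} and Lemma \ref{E1} apply. (The condition $\Im s_1\geq1/2$ keeps the discs (b) and
(c) apart.) So above $\Lambda$ the zero divisor lies in the union of these sets and meets none of
their boundaries.

Let $Y$ be a component. By Lemma \ref{Hartogs} it has a point with $s_1\in\Lambda$. By Lemma
\ref{Rouche}, the set (a), (b) or (c) which contains this point contains a point of $Y$ for every
$s_1\in\Lambda$. In cases (a) and (b) this proves the assertion. In case (c) take
$s_1=2-k+2j+i/2$ with $j$ large. We obtain a point of $Y\cap\mathcal{B}_j$ with $p=i/2$ and
$|\xi|<1/4$, hence $|\eta|>1/4$. By Lemma \ref{local} we must have $B_k\neq0$, and $Y$ contains a
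point with the same $s_1$ and $|s_2+2j|<1/4$. This brings us back to case (b).
\end{pf}

\section{The irreducibility in the case of two variables}\label{sec-5}

In this section we use the coordinates $u=s_1+s_2-1$, $z=s_2$, and write
$\HH=\{\Re u>1/2\}$. The functions
\[
h_m(z)=(z-1)m^{z-1}\zeta(z,m+1)-1\qquad(m\geq1)
\]
are entire, and $h_m(z)\ll1/m$ locally uniformly by \eqref{EM}. For a completely multiplicative
function $\chi$ of modulus $1$, put
\[
g(u,z;\chi)=\sum_{m=1}^\infty\chi(m)h_m(z)m^{-u}-c(z-1),
\]
which converges absolutely for $\Re u>0$. In that region
\[
f(u,z):=(z-1)(\zeta_2(s_1,s_2)-c)=\zeta(u)+g(u,z;1),
\]
and $f$ has the same zero divisor as $\zeta_2-c$.

We shall compare vertical shifts of $f$ with a model. Let $\chi_0$ take the value $(-1)^n$ at the
$n$-th prime. Then $\sum_p\chi_0(p)p^{-u}$ converges in $\HH$, so that
$L_0(u)=\prod_p(1-\chi_0(p)p^{-u})^{-1}$ is holomorphic and has no zero there. Put
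\[
g_0(u,z)=g(u,z;\chi_0),\qquad f_0(u,z)=L_0(u)+g_0(u,z).
\]

\begin{lemma}\label{shift}
Let $\Re u_0=3/4$ and $\varepsilon>0$. There are real sequences $P_n\to\infty$,
$\tau_n\to\infty$ and functions $E_n(u)=\varepsilon P_n^{u_0-u}(1+o(1))$ such that
\[
f(u+i\tau_n,z)=L_0(u)\exp(E_n(u))+g_0(u,z)+o(1).
\]
Both terms $o(1)$ are uniform on compact subsets of $\HH\times\C$.
\end{lemma}

Thus the shifts imitate $f_0$ to the right of $u_0$, while near $u_0$ their first term varies
much faster than the second. This will separate the variables. We deduce the lemma from the
following classical consequence of the method of Bohr \cite{Boh16}. Approximation of this kind,
under the name of hybrid universality, was applied to zeros of multiple zeta-functions in
\cite{NP12}.

\begin{lemma}\label{Bohr}
Let $\chi$ be completely multiplicative of modulus $1$, and suppose that $\sum_p\chi(p)p^{-u}$
converges in $\HH$. Then there is a sequence of real $\tau\to\infty$ along which
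$m^{-i\tau}\to\chi(m)$ for every $m$, and
$\zeta(u+i\tau)\to L(u,\chi):=\prod_p(1-\chi(p)p^{-u})^{-1}$ locally uniformly in $\HH$.
\end{lemma}

\begin{pf}{Lemma \ref{Bohr}}
Let $K\subset\HH$ be compact and $0<\theta<1$. Put $Z_Q(u)=\prod_{p\leq Q}(1-p^{-u})^{-1}$. The
mean square of $\zeta/Z_Q-1$ on the line $\Re u=\sigma>1/2$ is at most $\sum_{n>Q}n^{-2\sigma}$,
locally uniformly in $\sigma$ (see \cite[Chapters VII and XI]{Tit86}). By the sub-mean value
inequality,
\begin{align}\label{mean}
\lim_{Q\to\infty}\limsup_{T\to\infty}\frac1T\int_T^{2T}\max_{u\in K}
\left|\frac{\zeta(u+i\tau)}{Z_Q(u+i\tau)}-1\right|^2d\tau=0.
\end{align}
Choose $N$ so large that the part $p\leq N$ of the product $L(u,\chi)$ is within $\theta$ of
$L(u,\chi)$ on $K$, and that for every $Q>N$ the inequality
\begin{align}\label{torus}
\max_{u\in K}\Bigl|\prod_{N<p\leq Q}(1-\omega_pp^{-u})^{-1}-1\Bigr|<\theta
\end{align}
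holds on at least half of the torus $|\omega_p|=1$. The latter is possible because, by Parseval's
identity, the mean square of the left-hand side is $\ll_K\sum_{n>N}n^{-2\sigma}$ for some
$\sigma>1/2$.

Let $U$ be a small open neighborhood of $(\chi(p))_{p\leq N}$ in the corresponding torus, of
measure $d>0$. By the Kronecker-Weyl theorem, the $\tau\in[T,2T]$ for which
$(p^{-i\tau})_{p\leq N}\in U$ and $\omega_p=p^{-i\tau}$ satisfies \eqref{torus} have measure at
least $(d/2+o(1))T$, for every fixed $Q$. If $Q$ is large, then by \eqref{mean} some of them also
satisfy $|\zeta/Z_Q-1|<\theta$ on $K+i\tau$. For these $\tau$ we have
$\zeta(u+i\tau)=L(u,\chi)+O_{K,\chi}(\theta)$ on $K$. Since $K$, $\theta$ and $U$ are arbitrary
and $N$ can be taken arbitrarily large, the lemma follows.
\end{pf}

\begin{pf}{Lemma \ref{shift}}
Choose $P_n\to\infty$ with $P_n^{i\Im u_0}=1$. Let $\chi_n$ be obtained from $\chi_0$ by changing
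the value $-1$ into $+1$ at the first $\lfloor\varepsilon P_n^{3/4}/2\rfloor$ primes $p>P_n$ with
$\chi_0(p)=-1$. By the prime number theorem these primes are $(1+o(1))P_n$. Summing over them,
we get $L(u,\chi_n)=L_0(u)\exp(E_n(u))$ with
\[
E_n(u)=\sum_p\log\frac{1+p^{-u}}{1-p^{-u}}=\varepsilon P_n^{u_0-u}(1+o(1)).
\]
Also $g(u,z;\chi_n)\to g_0(u,z)$, because $\chi_n(m)=\chi_0(m)$ for $m\leq P_n$. Take compact
sets $K_n$ exhausting $\HH\times\C$. By Lemma \ref{Bohr} there is $\tau_n>n$ such that
$f(u+i\tau_n,z)$ differs from $L(u,\chi_n)+g(u,z;\chi_n)$ by less than $1/n$ on $K_n$.
\end{pf}

\begin{pf}{Theorem \ref{Main} for $r=2$}
As $\Re u\to\infty$, both $f$ and $f_0$ tend to
\[
f_\infty(z)=(z-1)(\zeta(z)-1-c),
\]
uniformly in $\Im u$ and locally uniformly in $z$. By \eqref{M2} and Rouch\'e's theorem,
$f_\infty$ has a simple zero $\rho$ near some negative even integer. In particular $f$ has zeros.
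Let $Y$ and $Y'$ be two components, possibly equal. We shall join a point of $Y$ to a point of
$Y'$ by a path on which $f=0$ and $\partial f/\partial u\neq0$. Along such a path the zero
divisor is smooth and of multiplicity one, so this proves the theorem.

\medskip
\emph{Step 1. The starting points.}
Choose a disc $\Delta=\{|z|<R\}$ such that $f_\infty\neq0$ on $\partial\Delta$, and such that
$\Delta$ contains $\rho$ and the values of $s_2$ in the sequences given by Lemma \ref{ends} for
$Y$ and $Y'$. Take $\sigma_0>1$ such that $f$ and $f_0$ have no zero with $\Re u\geq\sigma_0$,
$z\in\partial\Delta$. By Lemma \ref{Rouche},
\begin{align}\label{start}
\text{$Y$ and $Y'$ meet $\{u\}\times\Delta$ whenever $\Re u\geq\sigma_0$.}
\end{align}

\emph{Step 2. Continuation of the zeros of the model.}
We have $h_m(1)=0$ and $h_m'(1)=\log m-(\Gamma'/\Gamma)(m+1)\neq0$. Hence $g_0(u,1)=0$, while
$(\partial g_0/\partial z)(u,1)$ does not vanish identically. Let $V_0\subset\HH$ be the
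complement of the zeros of the latter function. Since $f_0(u,1)=L_0(u)\neq0$, the curve $f_0=0$
contains no vertical line. So outside a discrete set it is locally, as a set, the graph of a
holomorphic function of $u$. We call the points outside this discrete set \emph{ordinary}.

Choose $u_1\in V_0$ above which all points of the curve are ordinary, with $\Re u_1\geq\sigma_0$
so large that $f_0(u_1,\cdot)$ has a simple zero $z_1\in\Delta$ near $\rho$. Let
$z_1,\ldots,z_l$ be all its distinct zeros in $\Delta$. We claim that there are a path
$\gamma:[0,1]\to V_0\cap\{\Re u\geq3/4\}$ from $u_1$ to a point $u_0$ with $\Re u_0=3/4$, and
paths $z_j(t)$ starting at $z_j$, such that every $(\gamma(t),z_j(t))$ is an ordinary point of
the curve and $z_1(t)$ is a simple zero of $f_0(\gamma(t),\cdot)$.

To see this we construct connected Riemann surfaces $V_l\to\cdots\to V_1\to V_0$, with base
points $v_j$ above $v_0=u_1$, each map being locally biholomorphic with dense image. Given
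$V_{j-1}$, pull the curve $f_0=0$ back to $V_{j-1}\times\C$, and take its irreducible component
through $v_j=(v_{j-1},z_j)$. Remove the points which are not ordinary, and for $j=1$ also those
where $\partial f_0/\partial z=0$. We have removed a discrete set containing the singular points,
so what remains is a connected Riemann surface $V_j$. Its image in $V_{j-1}$ is dense by Lemma
\ref{Hartogs}. Consequently $V_l$ has a point above $\Re u<3/4$. Join $v_l$ to this point by a
path, and stop when $\Re u=3/4$ for the first time. This proves the claim.

\medskip
\emph{Step 3. Continuation of $Y$ and $Y'$.}
By compactness there is $\theta>0$ such that $|f_0(\gamma(t),z)|$ has a positive lower bound on
all the circles $|z-z_j(t)|=\theta$. Apply Lemma \ref{shift} with this $u_0$ and a small fixed
$\varepsilon$, and write $f^{(n)}(u,z)=f(u+i\tau_n,z)$. On $\gamma$ we have
$|E_n|\leq2\varepsilon$ for large $n$. So, if $\varepsilon$ is small enough, $f^{(n)}(\gamma(t),z)$
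has no zero on these circles for large $n$.

Since $E_n(u_1)\to0$, we have $f^{(n)}(u_1,\cdot)\to f_0(u_1,\cdot)$ uniformly on
$\overline\Delta$. Hence every zero of $f^{(n)}(u_1,\cdot)$ in $\Delta$ is within $\theta$ of
some $z_j$. By \eqref{start} and Lemma \ref{Rouche}, applied to the moving discs
$|z-z_j(t)|<\theta$, there are points
\[
(u_0+i\tau_n,w_n)\in Y,\qquad(u_0+i\tau_n,w_n')\in Y'
\]
with $w_n$ and $w_n'$ bounded. Passing to a subsequence, we may assume $w_n\to w$ and
$w_n'\to w'$.

\medskip
\emph{Step 4. Separation of the variables.}
Put $A=L_0(u_0)\neq0$ and $G(z)=g_0(u_0,z)$. By Lemma \ref{shift},
\[
F_n(v,z):=f^{(n)}\Bigl(u_0-\frac{v}{\log P_n},z\Bigr)\longrightarrow
F(v,z):=A\exp(\varepsilon e^v)+G(z)
\]
locally uniformly on $\C^2$. The derivative $\partial F/\partial v$ has no zero, and the curve
$W=\{F=0\}$ contains $(0,w)$ and $(0,w')$.

We show that $W$ is connected. If a holomorphic function $\phi$ on a connected Riemann surface
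has a simple zero, then the covering of $\{\phi\neq0\}$ formed by all the values of $\log\phi$ is
connected, since a loop around that zero adds $2\pi i$. Now $G$ has a simple zero at $z=1$,
because $u_0\in V_0$. Therefore
\[
W'=\{(E,z)\;|\;Ae^E+G(z)=0\}
\]
is connected. Since $A+G(z)=f_0(u_0,z)$ has a simple zero at $z_1(1)$, the function $E$ on $W'$
has a simple zero at $(0,z_1(1))$. But $W$ is the covering formed by the values of
$v=\log(E/\varepsilon)$. Hence $W$ is connected.

Join $(0,w)$ to $(0,w')$ by a path $(v(t),w(t))$ in $W$, and choose paths $w_n(t)$ from $w_n$ to
$w_n'$ which converge uniformly to $w(t)$. For large $n$, Rouch\'e's theorem shows that
$F_n(\cdot,w_n(t))$ has exactly one zero $v_n(t)$ in a disc of small fixed radius around $v(t)$.
This zero is simple and continuous in $t$, and $v_n(0)=v_n(1)=0$ by uniqueness. In the original
coordinates, $(v_n(t),w_n(t))$ is the required path from $Y$ to $Y'$.
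\end{pf}

\section{The irreducibility in the case of three or more variables}\label{sec-6}

Let $r\geq3$. We use the coordinates \eqref{aj}, and write $z=1+a_1$ and
$\mathbf{a}=(a_2,\ldots,a_r)$. Put
\[
\Phi(z,\mathbf{a})=a_2\cdots a_r\,\zeta_r(\mathbf{s}),\qquad
\Xi(\mathbf{s})=\frac{\zeta_r(\mathbf{s})-c}{\Gamma(a_1)\cdots\Gamma(a_r)}.
\]
The function $\Xi$ is entire, and its divisor is the zero divisor of $\zeta_r-c$ plus some of the
hyperplanes $a_j\in\Z_{\leq0}$. The Laurent series expansion at $(1,\ldots,1)$ in \cite{MOW16} is
the expansion of $\Phi$ at $z=1$, $\mathbf{a}=\mathbf{0}$.

We wish to restrict to the plane $s_3=\cdots=s_r=1$. A transcendental hypersurface need not meet
a given plane, so we first prove the following.

\begin{lemma}\label{line}
Every component of the zero divisor of $\zeta_r-c$ meets the line $\mathbf{a}=\mathbf{0}$.
\end{lemma}

For this we need an estimate for $\Phi$ which holds in the whole $z$-plane. Let $S$ be the
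sector $\{a\;|\;|a|\leq1/3,\ \Re a\leq-|a|/2\}$.

\begin{lemma}\label{E2}
If $\mathbf{a}\in S^{r-1}$ and $\dist(z,\Z_{\leq1})\geq1/4$, then
\[
\Phi(z,\mathbf{a})=\zeta(z)+O_r\Bigl(M(z)\max_{j\geq2}|a_j|\Bigr).
\]
\end{lemma}

\begin{pf}{Lemma \ref{E2}}
For $|a|<1/2$ define a linear operator $T_a$, on sequences of the form constant $+\,O(1/n)$, by
\[
(T_a1)(n)=an^a\zeta(1+a,n+1),\qquad
(T_a\psi)(n)=an^a\sum_{m>n}\frac{\psi(m)}{m^{1+a}}\quad\text{if }\psi(m)\ll\frac1m.
\]
Here $T_01=1$. Put $\varphi_{r+1}=1$ and $\varphi_j=T_{a_j}\varphi_{j+1}$. By \eqref{EM} and
induction, $\varphi_j(n)$ is holomorphic in $\mathbf{a}$ and equals $1+O(1/n)$ uniformly. When
all $\Re a_j$ are positive,
\[
\varphi_j(n)=a_j\cdots a_r\,n^{a_j}\sum_{n<n_j<\cdots<n_r}n_j^{-s_j}\cdots n_r^{-s_r}.
\]
Since $s_1+a_2=z$, analytic continuation gives
\begin{align}\label{Phi}
\Phi(z,\mathbf{a})=\zeta(z)+\sum_{n=1}^\infty(\varphi_2(n)-1)n^{-z}
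\qquad(\Re z>0,\ |a_2|,\ldots,|a_r|<1/2).
\end{align}
By Lemma \ref{series} it is enough to show that $\varphi_2-1$ is of type $(1,O_r(\max|a_j|))$.

Let $a\in S$, $a\neq0$, and $\alpha=\Re a<0$. By \eqref{EM} and \eqref{EMbound}, $T_a1-1$ is of
type $(1,O(|a|))$. It remains to prove that if $\psi$ is of type $(1,A)$, then $T_a\psi$ is of
type $(1,O(A))$. For $K\geq1$ write $\psi(m)=\sum_{1\leq k<K}\beta_km^{-k}+\psi_K(m)$.
Comparison with an integral gives $(T_a\psi_K)(n)\ll A\Gamma(K)(2\pi n)^{-K}$. The image of
$m^{-k}$ is $an^a\zeta(1+a+k,n+1)$, which we expand by \eqref{EM} with $K-k$ terms. By
\eqref{EMbound}, the sum of the resulting errors is
\begin{align*}
&\ll|a|A(2\pi n)^{-K}\Gamma(K+\alpha)\sum_{1\leq k<K}\frac{\Gamma(k)}{\Gamma(k+1+\alpha)}\\
&\ll A\Gamma(K)(2\pi n)^{-K}\cdot|a|K^\alpha\sum_{1\leq k<K}k^{-1-\alpha}.
\end{align*}
The last sum is at most $K^{-\alpha}/|\alpha|$, and $|a|\leq2|\alpha|$. This proves the claim.
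\end{pf}

\begin{pf}{Lemma \ref{line}}
Let $Y$ be a component. Suppose that it is a union of lines in the $z$-direction. As $Y$ is not a
polar hyperplane, it then has a point with $a_1=0$ near which $a_1(\zeta_r-c)$ is holomorphic,
and this function vanishes at that point. But by \eqref{Phi} its restriction to $a_1=0$ is
$1/(a_2\cdots a_r)$, which has no zero. Hence $Y$ is not vertical.

Apply Lemma \ref{contour} with $b=0$, and let $\Lambda$ be the set of $\mathbf{a}\in S^{r-1}$
with $\max|a_j|\leq\varepsilon$. This is a convex set with interior points, and it contains
$\mathbf{0}$. If $\varepsilon$ is small, Lemma \ref{E2} shows that
\begin{align}\label{Xi}
\Xi=\frac{\Phi(z,\mathbf{a})-ca_2\cdots a_r}{\Gamma(z-1)\Gamma(1+a_2)\cdots\Gamma(1+a_r)}
\end{align}
has no zero with $\mathbf{a}\in\Lambda$ and either $\Re z\geq x_0$ or $z\in\partial G_T$, for any
$T$. By Lemma \ref{Hartogs}, $Y$ has a point with $\mathbf{a}\in\Lambda$, and its coordinate $z$
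must lie in some $G_T$. By Lemma \ref{Rouche}, $Y$ has a point with $\mathbf{a}=\mathbf{0}$.
\end{pf}

\begin{pf}{Theorem \ref{Main} for $r\geq3$}
Let $\Pi$ be the plane $a_3=\cdots=a_r=0$, with coordinates $s_1,s_2$. On $\Pi$ we have
$\varphi_3=1$, so \eqref{Phi} and \eqref{Xi} give
\[
\Xi|_\Pi=\frac{\zeta_2(s_1,s_2)}{\Gamma(a_1)\Gamma(a_2)}.
\]
By the case $r=2$, the divisor of this function is
\begin{align}\label{div}
\X_2(0)+\sum_{k\geq3,\ k\text{ odd}}\mathcal{L}_k+\sum_{k\geq1}\{a_2=-k\}.
\end{align}
The curve $\X_2(0)$ is not a line, since it meets the polar line $s_2=1$ at all non-trivial zeros
of $\zeta(s_1)$. So all multiplicities in \eqref{div} are one. It follows that exactly one
component $X$ of the divisor of $\Xi$ contains $\X_2(0)$, and that its multiplicity is one. As
$\Xi|_\Pi\not\equiv0$ and $\X_2(0)$ is not a line, $X$ is not a hyperplane. Thus $X$ is a
component of the zero divisor of $\zeta_r-c$.

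Let $Y$ be any component of that divisor. We must show that $Y\supset\X_2(0)$. By Lemma
\ref{line}, $Y\cap\Pi$ contains an irreducible curve which meets $a_2=0$. By \eqref{div} this
curve is $\X_2(0)$, or $\mathcal{L}_k$ for some odd $k\geq3$. In the second case it suffices to
find a point of $\mathcal{L}_k\cap\X_2(0)$ at which $\partial\Xi/\partial a_3\neq0$. Indeed, near
such a point the set $\Xi=0$ is a smooth hypersurface, and so it coincides with $Y$. Then $Y$
contains an open part of $\X_2(0)$, hence all of it.

We compute the derivative. Let $a_2,a_3\in S$ and $a_4=\cdots=a_r=0$. By \eqref{EM}, the
coefficient of $n^{-k}$ in the expansion of $\varphi_2=T_{a_2}T_{a_3}1$ is
\begin{align*}
\beta_k&=\sum_{l+m=k}\frac{B_lB_m}{l!\,m!}(a_3)_l\,a_2(1+a_2+l)_{m-1}\\
&=-\frac{B_{k-1}}{2(k-1)!}\,a_2\bigl\{a_3(a_2+2)_{k-2}+(a_3)_{k-1}\bigr\},
\end{align*}
because for odd $k$ only the terms with $l=1$ or $m=1$ survive. By Lemma \ref{series} and
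\eqref{Xi}, on $a_1=-k$ we have $\Xi=-k!\,\beta_k/(\Gamma(1+a_2)\Gamma(1+a_3))$. Both sides are
entire in $a_2,a_3$, so this holds for all their values. Hence, on $\mathcal{L}_k$,
\[
\frac{\partial\Xi}{\partial a_3}
=\frac{kB_{k-1}}{2}\cdot\frac{(s_2-1)\{(s_2+1)_{k-2}+(k-2)!\}}{\Gamma(s_2)}.
\]
This is not zero if $|s_2|$ is large and $s_2$ is not an integer.

By Lemma \ref{local} (i), for every large $j$ there is a point of $\mathcal{L}_k\cap\X_2(0)$ with
$|s_2+2j|<1/4$. It remains to exclude $s_2=-2j$. For this value the expansion \eqref{AET}
terminates, and gives
\[
\zeta_2(2-k+2j,-2j)=-\frac{\zeta(2-k)}{2}
+\sum_{m=0}^{j}\frac{B_{2m}}{(2m)!}(-2j)_{2m-1}\zeta(2m+1-k).
\]
Since $k$ is odd, this is a polynomial in $\pi^2$ with rational coefficients. For large $j$ its
leading term comes from $m=j$ and is not zero. As $\pi$ is transcendental, the value is not zero.
This completes the proof.
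\end{pf}

\begin{pf}{Corollaries \ref{Cor1} and \ref{Cor2}}
Part (i) of Corollary \ref{Cor1} is immediate from the theorem. By \eqref{AET}, the curve
$\X_2(c)$ is the divisor of the entire function
\[
\frac{(s_2-1)(s_1+s_2-2)(s_1+s_2-1)}{\Gamma((s_1+s_2)/2)}\,(\zeta_2(s_1,s_2)-c).
\]
Its value at $(s,1)$ is $s(s-1)\zeta(s)/\Gamma((s+1)/2)$, which proves (ii) for $r=2$. For
$r\geq3$ we have $\X_2(0)\subset\X_r(c)\subset\{\Xi=0\}$ and
$\Xi(s,1,\ldots,1)=\zeta(s)/\Gamma(s-1)$, and (ii) follows again. By (ii), $\X_r(c)$ meets a line
in an infinite discrete set, so it is not algebraic. Being irreducible, it contains no other
hypersurface. This proves (iii).

Finally, the points near which $\X_2(0)$ is the graph of a holomorphic function of $s_1$ form the
complement of a discrete set in an irreducible curve. They therefore form a connected dense
subset, which contains the origin by \eqref{origin}. Together with (ii), this gives Corollary
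\ref{Cor2}.
\end{pf}

\begin{remark}
By Corollary \ref{Cor2}, the solutions $s_1$ of $\zeta_2(s_1,s_2)=0$ which tend to the zeros of
$\zeta(s_1)$ as $s_2\to1$ are branches of a single analytic function of $s_2$. This gives no
information on the real parts of those zeros. We do not know whether any $k$ distinct branches can
be continued simultaneously to any other $k$ distinct branches when $k\geq2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AET01} S. Akiyama, S. Egami and Y. Tanigawa, Analytic continuation of multiple
zeta-functions and their values at non-positive integers, Acta Arith. {\bf 98} (2001), 107--116.

\bibitem{And18} J. Andersson, Voronin universality in several complex variables,
arXiv:1809.03444.

\bibitem{Boh16} H. Bohr, Zur Theorie der Riemann'schen Zetafunktion im kritischen Streifen, Acta
Math. {\bf 40} (1916), 67--100.

\bibitem{Chi89} E. M. Chirka, Complex Analytic Sets, Kluwer, 1989.

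\bibitem{EG09} A. Eremenko and A. Gabrielov, Analytic continuation of eigenvalues of a quartic
oscillator, Comm. Math. Phys. {\bf 287} (2009), 431--457.

\bibitem{Jul26} G. Julia, Sur le domaine d'existence d'une fonction implicite d\'efinie par une
relation enti\`ere $G(x,y)=0$, Bull. Soc. Math. France {\bf 54} (1926), 26--37.

\bibitem{LR03} J. C. Lagarias and E. Rains, On a two-variable zeta function for number fields,
Ann. Inst. Fourier {\bf 53} (2003), 1--68.

\bibitem{MOW16} K. Matsumoto, T. Onozuka and I. Wakabayashi, Laurent series expansions of
multiple zeta-functions of Euler-Zagier type at integer points, arXiv:1601.05918.

\bibitem{MOW26} K. Matsumoto, T. Onozuka and I. Wakabayashi, On the distribution of the zeros of
the Euler double zeta-function $\zeta_2(s,s)$, arXiv:2609.33324.

\bibitem{MS14} K. Matsumoto and M. Sh\=oji, Numerical computations on the zeros of the Euler
double zeta-function I, arXiv:1403.3765.

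\bibitem{MS16} K. Matsumoto and M. Sh\=oji, Numerical computations on the zeros of the Euler
double zeta-function II, arXiv:1606.03806.

\bibitem{NP12} T. Nakamura and \L. Pa\'nkowski, Any non-monomial polynomial of the Riemann
zeta-function has complex zeros off the critical line, arXiv:1212.5890.

\bibitem{Sah22} B. Saha, Multiple Stieltjes constants and Laurent type expansion of the multiple
zeta functions at integer points, Selecta Math. (N.S.) {\bf 28} (2022), Paper No.~6.

\bibitem{Tit86} E. C. Titchmarsh, The Theory of the Riemann Zeta-function, 2nd ed., revised by
D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Zha00} J. Zhao, Analytic continuation of multiple zeta functions, Proc. Amer. Math. Soc.
{\bf 128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
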